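\documentclass[prd,nofootinbib,english]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\Tt}{\tilde{T}}
\newcommand{\tw}{\tilde{\omega}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bb}{\mathsf{b}}

\begin{document}
\title{What is the Most General Horndeski Theory in Teleparallel Gravity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The teleparallel analog of Horndeski gravity proposed by Bahamonde, Dialektopoulos and Levi Said adds a function of first derivatives to the Horndeski Lagrangian. We show that it is not the most general theory of its kind, even under its own assumptions, and we find the theory that is. Wherever the scalar gradient is not null, we determine every covariant theory of a tetrad and one scalar field in four dimensions with second-order field equations. No restriction is placed on the order of the Lagrangian or on its degree in torsion. Besides the Horndeski terms and an arbitrary first-order function, there are four new Lagrangians, which couple torsion to second derivatives of the fields. They contain 22 free functions of $\phi$ and $X$, of which 17 preserve parity. The new terms leave the flat cosmological background equations unchanged but affect gravitational waves. As a result every Horndeski theory, including those in which $G_5$ depends on $X$, has a second-order teleparallel extension with the same background and a tensor speed exactly equal to that of light.
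\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the Universe has motivated many extensions of General Relativity, and the simplest of them add one scalar field. What makes this class manageable is Horndeski's theorem~\cite{Horndeski}: every second-order theory of a metric and a scalar in four dimensions is described by four functions $G_2,\dots,G_5$~\cite{DGSZ,KYY}. A constraint on these functions therefore applies to the whole class. The best known one comes from GW170817. A luminal tensor speed on all cosmological backgrounds removes $G_5$ and the dependence of $G_4$ on the kinetic term $X$~\cite{GW}.

Teleparallel Gravity uses a tetrad and its torsion in place of a metric and its curvature. Bahamonde, Dialektopoulos and Levi Said (BDLS) asked what becomes of Horndeski's theory in this setting~\cite{BDLS}. They covariantized the Galileons and added a function of $\phi$, $X$ and ten parity-even invariants, each at most quadratic in torsion. Contractions of torsion with second derivatives of $\phi$ were discarded on the grounds that they raise the order of the equations, and the same statement appears in the review~\cite{Review}. It was later shown that the BDLS theory can have luminal gravitational waves with $G_4(\phi,X)$ and $G_5(\phi)$, although not with $G_{5,X}\neq0$~\cite{Reviving}. In the symmetric teleparallel geometry, some terms with derivatives of the nonmetricity were constructed in Ref.~\cite{STH}. To our knowledge, no counterpart of Horndeski's theorem has been proved for a scalar field in either geometry.

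Related couplings are known for Abelian gauge fields. They include Horndeski's vector--tensor term~\cite{Horndeski76}, the mixed $p$-form Galileons~\cite{DDE}, and the scalar--vector--tensor theories of Refs.~\cite{Heisenberg,MSV}, where two dual field strengths are contracted with second derivatives of a scalar. At short distances a tetrad behaves like four Abelian gauge fields, and our $\cL_7$ below is the torsional counterpart of those contractions. Our starting point, the symmetries of the derivatives of the field equations with respect to second derivatives, is classical~\cite{Horndeski,AD} and was applied to a gauge field in Ref.~\cite{DGMW}. Differential forms were used to build scalar--tensor theories in Ref.~\cite{EGZ}.

In this paper we prove the teleparallel Horndeski theorem. We drop the BDLS restrictions on parity and on the degree in torsion, allow Lagrangians of any finite order, and obtain an explicit and complete list, Eq.~\eqref{full}. It contains 22 functions of $\phi$ and $X$ that are absent from the BDLS theory. Twelve of them multiply parity-even terms at most quadratic in torsion, which meet all the conditions of Ref.~\cite{BDLS}.

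Section~\ref{sec:TG} fixes the teleparallel setting. In \S.\ref{sec:H} we state our conditions, derive their consequences on a Minkowski background, construct the new Lagrangians and prove that there are no others. Cosmology and gravitational waves are treated in \S.\ref{sec:C}.

Latin indices refer to the tangent space and are moved with $\eta_{ab}={\rm diag}(-1,1,1,1)$. Greek indices refer to coordinates, and an overcircle marks Levi-Civita quantities. We take $\epsilon^{0123}=1$.

\section{Teleparallel Gravity}\label{sec:TG}

The variables are a tetrad $h^a=h^a{}_\mu dx^\mu$, with determinant $h$, and a flat spin connection. A local Lorentz transformation sets the latter to zero, and its field equation is the antisymmetric part of the tetrad equation~\cite{Krssak}. We work in this gauge. A locally Lorentz invariant theory is then the same as a tetrad theory invariant under constant Lorentz transformations.

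With $D_a=h_a{}^\mu\partial_\mu$ we define
\begin{equation}
T^a=dh^a=\tfrac12T^a{}_{bc}h^b\wedge h^c,\quad \Tt^{abc}=\tfrac12\epsilon^{bcde}T^a{}_{de},\quad p_a=D_a\phi,\quad \Pi_{ab}=D_ap_b,\quad q=p^ap_a=-2X .
\end{equation}
We write $\partial^a=\partial/\partial p_a$, and a prime denotes $\partial/\partial q$. Every scalar built from at most second derivatives of $h^a$ and $\phi$ is a function of $\phi$, $p_a$, $T^a{}_{bc}$, $\Pi_{ab}$ and $D_dT^a{}_{bc}$~\cite{Olver}.

Let $\approx$ denote equality up to terms with at most second derivatives. From $[D_c,D_d]=-T^a{}_{cd}D_a$ and $dT^a=0$ we have
\begin{equation}\label{ids}
D_{[c}\Pi_{d]e}=-\tfrac12T^a{}_{cd}\Pi_{ae},\qquad D_c\Pi_{de}\approx D_{(c}\Pi_{de)},\qquad D_c\Tt^{acd}=\text{terms quadratic in }T^a{}_{bc}.
\end{equation}

For a four-form $\gamma$ we denote by $[\gamma]$ its coefficient along $h^0\wedge h^1\wedge h^2\wedge h^3$, and we omit wedges inside the bracket. For example, $\Tt^{abc}=[h^bh^cT^a]$.

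The Horndeski terms are
\begin{align}
\cL_3&=-G_3\mathring\Box\phi,\qquad \cL_4=G_4\mathring R+G_{4,X}\big[(\mathring\Box\phi)^2-\phi_{;\mu\nu}\phi^{;\mu\nu}\big],\nonumber\\
\cL_5&=G_5\mathring G_{\mu\nu}\phi^{;\mu\nu}-\tfrac16G_{5,X}\big[(\mathring\Box\phi)^3-3\mathring\Box\phi\,\phi_{;\mu\nu}\phi^{;\mu\nu}+2\phi_{;\mu}{}^{\nu}\phi_{;\nu}{}^{\rho}\phi_{;\rho}{}^{\mu}\big],
\end{align}
with $G_i=G_i(\phi,X)$. Their equations are second order in the metric and the scalar~\cite{DGSZ}, and hence in the tetrad.

\section{Horndeski Theory in Teleparallel Gravity}\label{sec:H}

\subsection{Conditions on the theory}\label{sec:cond}

\noindent 1. The Lagrangian density is a smooth function of $h^a{}_\mu$, $\phi$ and finitely many of their derivatives. The field $\phi$ ranges over an open interval, and $p_a$ over a connected component of the set where $X$ lies in an open interval not containing zero. The torsion and all higher derivatives are unrestricted.

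\smallskip
\noindent 2. Up to a total divergence, the density is invariant under orientation-preserving diffeomorphisms and constant proper orthochronous Lorentz transformations.

\smallskip
\noindent 3. The tetrad and scalar field equations contain at most second derivatives.

\smallskip
The range of $p_a$ is simply connected, whether $p_a$ is timelike or spacelike. A Lorentz covariant tensor function of $p_a$ is fixed by its values on a ray, where it is invariant under the little group $SO(3)$ or $SO(1,2)$. It therefore contains one free function of $X$ for each singlet of that group.

We shall use two standard facts about finite-dimensional representations of the Lorentz algebra. The first is complete reducibility, which lets us choose covariant coefficient tensors for any covariant polynomial. The second is Whitehead's lemma: if the Lorentz variations of a function lie in a finite-dimensional invariant space, then subtracting an element of that space makes the function invariant. Both corrections are linear, so they preserve smoothness in $\phi$.

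\subsection{Second-order field equations on a Minkowski background}

Collect the fields as $u^I=(\phi,h^a{}_\mu)$ and let $E_I$ be the Euler--Lagrange expressions. They obey the Helmholtz conditions~\cite{AD}
\begin{gather}
\frac{\partial E_I}{\partial u^J_{\mu\nu}}=\frac{\partial E_J}{\partial u^I_{\mu\nu}}=:\sigma^{\mu\nu}_{IJ},\qquad
\frac{\partial E_I}{\partial u^J_{\mu}}+\frac{\partial E_J}{\partial u^I_{\mu}}=2\,d_\nu\sigma^{\mu\nu}_{IJ},\label{H12}\\
\frac{\partial E_I}{\partial u^J}-\frac{\partial E_J}{\partial u^I}=\frac12\,d_\mu\Big(\frac{\partial E_I}{\partial u^J_{\mu}}-\frac{\partial E_J}{\partial u^I_{\mu}}\Big),\label{H3}
\end{gather}
where $d_\mu$ is the total derivative.

We work at a point where $h^a{}_\mu=\delta^a_\mu$. A polarization $y^I=(s,\alpha^a)$ consists of a number $s$ and four covectors $\alpha^a$. For a covector $\xi$ put $\partial_y(\xi)=y^I\xi_\mu\,\partial/\partial u^I_\mu$. On functions of $(p,T)$ this is the derivative along
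\begin{equation}
\delta p=s\,\xi,\qquad \delta T^a=\xi\wedge\alpha^a .
\end{equation}
We write $\partial_\alpha(\xi)$ when $s=0$ and $\partial_p(\xi)$ when $y=(1,0)$. Define
\begin{equation}\label{symbol}
\Sigma(y_0,\dots,y_k;\xi_1,\dots,\xi_k)=\prod_{l=1}^k\Big(y_l^J\xi_{l\mu}\xi_{l\nu}\frac{\partial}{\partial u^J_{\mu\nu}}\Big)\,y_0^IE_I ,
\end{equation}
and let $\omega=\xi_1\wedge\dots\wedge\xi_k$ and $\cP={\rm span}(\xi_1,\dots,\xi_k)$.

\medskip
\noindent\textbf{Lemma 1.} \emph{The $E_I$ are polynomials in second derivatives, of some degree $k\le4$. For this $k$, the symbol $\Sigma$ is a covariant function of $(\phi,p,T)$ with the following properties.}

(a) \emph{It is symmetric in $y_0,\dots,y_k$ and depends on the $\xi_l$ only through $\omega$, with degree two. It is unchanged when an element of $\cP$ is added to any $\alpha^a$.}

(b) \emph{For $\zeta\in\cP$, the derivative $\partial_y(\zeta)\Sigma(y_0,\dots,y_k)$ is symmetric in all $k+2$ polarizations.}

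(c) \emph{When all polarizations equal $y$, we have for every $\xi_0$}
\begin{equation}\label{bianchi}
\partial_y(\xi_0)\Sigma=\frac12\sum_{l=1}^k\partial_y(\xi_l)\,\frac{d}{dt}\Sigma(\dots,\xi_l+t\xi_0,\dots)\Big|_{t=0}.
\end{equation}

\noindent\emph{Proof.} Consider first Eq.~\eqref{symbol} with any number of factors. The first condition in \eqref{H12} exchanges $y_0$ with any $y_l$, and these exchanges generate all permutations. The second condition shows that $d_\nu\sigma^{\mu\nu}_{IJ}$ has no third derivatives, so that $\zeta_\nu\zeta_\rho\zeta_\lambda\,\partial\sigma^{\mu\nu}_{IJ}/\partial u^K_{\rho\lambda}=0$ for all $\zeta$. This is invariance under $\xi_1\to\xi_1+t\xi_2$. Hence $\Sigma$ depends only on $\omega$, and it vanishes when there are five factors. This proves polynomiality.

Second derivatives of the tetrad enter only through $D_dT^a{}_{bc}$. Therefore $\Sigma=0$ for $y_1=(0,w^a\xi_1)$, with any numbers $w^a$, and symmetry completes (a).

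The absence of third derivatives in Eq.~\eqref{H3} says that $\partial_y(\zeta)\,y_0^Iy_1^J\sigma^{\mu\nu}_{IJ}\zeta_\mu\zeta_\nu$ is symmetric in $y$ and $y_0$. Applying $k-1$ more factors of \eqref{symbol} gives (b). Finally, contract the second condition in \eqref{H12} with $y^Iy^J\xi_{0\mu}$ and apply $k$ factors. This gives (c). $\square$

\medskip
The symbol describes a theory on Minkowski space. Substitute $\phi=\phi_0+\varepsilon\psi(x/\varepsilon)$ and $h^a{}_\mu=\delta^a_\mu+\varepsilon A^a_\mu(x/\varepsilon)$. As $\varepsilon\to0$, $\varepsilon^kE_I$ tends to expressions $\cE_I$ for a scalar $\psi$ and four Abelian gauge fields $A^a$. They have the same symbol, with $p=d\psi$ and $T^a=dA^a$, and they inherit the Helmholtz conditions.

Regard the tetrad equations as three-forms $E_a$. The Noether identity of diffeomorphism invariance expresses $dE_a$ as a linear combination of the $E_I$ with first-order coefficients. In the limit it becomes
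\begin{equation}\label{noether}
d\cE_a=0 .
\end{equation}
The same scaling applies to a Lagrangian of degree $m$ in second derivatives whose equations are second order. It shows that $k\le m+1$, and that the terms of degree $m+1$ follow from the terms of degree $m$ in the Lagrangian, with $\phi$ and the undifferentiated tetrad frozen.

The algebraic form of $\Sigma$ is fixed by classical invariant theory.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let a polynomial in covectors $\xi_1,\dots,\xi_k,\alpha^1,\dots,\alpha^n$ have degree $\lambda_l$ in $\xi_l$. Suppose it is unchanged when a multiple of $\xi_l$ is added to a later $\xi$ or to any $\alpha$. Then it is a linear combination of products of components of $\xi_1,\ \xi_1\wedge\xi_2,\dots,\ \xi_1\wedge\dots\wedge\xi_{k-1}$ with exactly $\lambda_k$ components of the forms $\omega,\ \omega\wedge\alpha^a,\ \omega\wedge\alpha^a\wedge\alpha^b,\dots$}

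\smallskip
\noindent\emph{Proof.} By the Cauchy formula~\cite{GoodmanWallach}, the polynomials decompose into Schur modules as $\bigoplus_\nu S_\nu\mathbb{R}^4\otimes S_\nu\mathbb{R}^{k+n}$. In each summand the invariant elements form one irreducible $GL(4)\times GL(n)$ module, with $\lambda_l=\nu_l$. It is generated by the highest weight vector, which is a product of leading minors of the stated kind. The span of the stated products is stable under $GL(4)\times GL(n)$, so it contains this module. $\square$

\medskip
Set all polarizations equal and expand $\Sigma=\sum_is^{k+1-i}\Sigma_i$, where $\Sigma_i$ has degree $i$ in $\alpha$. By Lemma 2, $\Sigma_i$ is a sum of products of two components of $\omega$, $\omega\wedge\alpha^a,\dots$, and so $i\le2(4-k)$. We call the nonzero $\Sigma_i$ with the largest $i$ the \emph{leading component}. Although the torsion may enter the Lagrangian arbitrarily, it can enter this component in very few ways.

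\medskip
\noindent\textbf{Lemma 3.} \emph{Let $k\ge2$ and let $\Sigma_i$ be the leading component.}

(a) \emph{If $k\ge3$ or $i\le1$, then $\Sigma_i$ is independent of $T$.}

(b) \emph{If $k=i=2$, then $\Sigma_2=c_{abc}[\omega\alpha^a\alpha^b][\omega T^c]$ plus terms independent of $T$, with $c_{abc}(\phi,p)$ totally antisymmetric.}

(c) \emph{If $k=2$ and $i=3$, there is a covariant tensor $c_{abcd}(\phi,p)$, with the algebraic symmetries of a Riemann tensor, such that}
\begin{equation}\label{Cdef}
C(\zeta):=\partial_\alpha(\zeta)\Sigma_3=\zeta_m\partial^mc_{abcd}\,[\omega\alpha^a\alpha^b][\omega\alpha^c\alpha^d]\qquad(\zeta\in\cP).
\end{equation}
\emph{If $C=0$, then $\Sigma_3$ is independent of $T$.}

\smallskip
\noindent\emph{Proof.} Suppose first that $i\le k$. Lemma 1(b), applied to the polarizations $(0,\beta)$ and $(1,0)$, makes $\partial_\beta(\zeta)\Sigma_i$ proportional to a $p$ derivative of $\Sigma_{i+1}=0$. Thus
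\begin{equation}\label{flatdir}
\partial_\beta(\zeta)\Sigma_i=0\qquad\text{for all }\zeta\in\cP\text{ and all }\beta^a .
\end{equation}
For $k\ge3$ the forms $\zeta\wedge\beta$ span all two-forms, and (a) follows.

For $k=2$ they span the hyperplane of two-forms $f$ with $[\omega f]=0$. The components of $\omega$ have no common factor. Hence \eqref{flatdir} implies that the derivative of $\Sigma_i$ along $\delta T^c=f^c$ is
\begin{equation}\label{divide}
[\omega f^c]\,Z_c ,
\end{equation}
with $Z_c$ polynomial. By Lemma 2, $Z_c$ is linear in the components of $\omega$, $\omega\wedge\alpha^a$ or $\omega\wedge\alpha^a\wedge\alpha^b$, for $i=0,1,2$ respectively.

Next take $\zeta=\xi_l$ and $\beta=\alpha$ in \eqref{flatdir}, and differentiate along $\xi_l\to\xi_l+t\xi_0$. Inserting the result in the part of \eqref{bianchi} of degree $i+1$ in $\alpha$ gives $(1+k/2)\,\partial_\alpha(\xi_0)\Sigma_i=0$ for all $\xi_0$. This means that $\alpha^cZ_c\in\cP$. Put $\alpha^a=x^a\beta+z^a\beta'$, with $\beta,\beta'$ independent modulo $\cP$. Then $x^cZ_c=0$ for all $x$ and $z$.

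For $i=0$ this gives $Z_c=0$. For $i=1$ the term linear in $z$ gives the same. For $i=2$ we have $Z_c=c_{abc}[\omega\alpha^a\alpha^b]$ and $c_{abc}x^az^bx^c=0$, so $c_{abc}$ is totally antisymmetric. It does not depend on $\omega$, while \eqref{flatdir} holds for every $\cP$, so it does not depend on $T$. This proves (a) and (b).

Now let $k=2$ and $i=3$. By Lemma 1(b), $\partial_\beta(\zeta)\Sigma_3$ is a polarization of the quartic $C(\zeta)$, and $C(\zeta)$ depends on $\alpha^a$ only modulo $\cP$. Lemma 2 with $\lambda=(3,2)$ gives
\[
C(\zeta)=\zeta_mc^m{}_{abcd}(\phi,p,T)\,[\omega\alpha^a\alpha^b][\omega\alpha^c\alpha^d].
\]
We may take $c^m{}_{abcd}$ to have Riemann symmetries, and it is then determined by the value of $C$ at any one $\omega\ne0$ with $\zeta\in\cP$.

For $\zeta,\zeta'\in\cP$, Lemma 1(b) shows that $\partial_{y'}(\zeta')\partial_y(\zeta)\Sigma$ is symmetric in all five polarizations. Since derivatives commute, it is also symmetric in $\zeta$ and $\zeta'$. With five tetrad polarizations it vanishes, because Lemma 2 with $\lambda=(4,2)$ allows at most four $\alpha$'s. Any two covectors lie in some $\cP$, so $c^m{}_{abcd}$ is independent of $T$.

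With one scalar and four tetrad polarizations, the symmetry in $\zeta,\zeta'$ reads $\partial^{[n}c^{m]}{}_{abcd}=0$. So $c^m{}_{abcd}$ is a gradient, and Whitehead's lemma makes its potential covariant.

Finally, if $C=0$ then \eqref{flatdir} and \eqref{divide} hold for $\Sigma_3$. Here $Z_c$ is cubic in $\alpha$ and linear in $\omega$, so it vanishes by Lemma 2. $\square$

\subsection{The new Lagrangian contributions}\label{sec:new}

Let $F_1,\dots,F_{17}$ and $\hat F_1,\dots,\hat F_5$ be arbitrary functions of $\phi$ and $X$. Define
\begin{equation}
\mathcal K^{ab}{}_e=\tfrac12\Tt^{acd}D_eT^b{}_{cd},\qquad \mathcal J^{abe}{}_m=\Tt^{aed}T^b{}_{md},
\end{equation}
together with the tensors
\begin{align}
M_{abdf}={}&(F_5\eta_{ab}+F_6p_ap_b)\eta_{df}+(F_7\eta_{ab}+F_8p_ap_b)p_dp_f+(F_9\eta_{bf}+F_{10}p_bp_f)\eta_{ad}\nonumber\\
&+(F_{11}\eta_{bd}+F_{12}p_bp_d)\eta_{af}+\hat F_2\epsilon_{abdf}+\hat F_3p_a\epsilon_{bdfm}p^m,\\
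N_{abcd}={}&F_{13}\eta_{c[a}\eta_{b]d}+F_{14}\eta_{c[a}p_{b]}p_d+F_{15}p_cp_{[a}\eta_{b]d}+\hat F_5p_c\epsilon_{abdm}p^m,\\
Q_{abcd}={}&F_{16}\eta_{c[a}\eta_{b]d}+F_{17}p_{[a}\eta_{b][c}p_{d]} .
\end{align}
The new Lagrangians, of degree one to four in torsion, are
\begin{align}
\cL_6&=\Tt^{acd}\Pi_{ce}\big[F_1\epsilon_{ad}{}^{ef}p_f+F_2\epsilon_a{}^{efm}p_m\Pi_{df}+\hat F_1p_ap_dp^e\big],\label{L6}\\
\cL_7&=\Tt^{acd}\Tt^{bef}\Pi_{ce}\big[(F_3\eta_{ab}+F_4p_ap_b)\Pi_{df}+M_{abdf}\big],\label{L7}\\
\cL_8&=\hat F_4\epsilon_{abfm}p^m\Tt^{acd}T^b{}_{dn}\Tt^{fen}\Pi_{ce}+\Tt^{ced}\big[N_{abcd}\mathcal K^{ab}{}_e+\partial^mN_{abcd}\,\mathcal J^{abf}{}_m\Pi_{ef}\big],\label{L8}\\
\cL_9&=\mathcal J^{cde}{}_n\big[2\,\partial^nQ_{abcd}\,\mathcal K^{ab}{}_e+\partial^m\partial^nQ_{abcd}\,\mathcal J^{abf}{}_m\Pi_{ef}\big].\label{L9}
\end{align}
The hatted functions multiply the parity-odd terms. We now check that all these terms have second-order equations.

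\medskip
\noindent\emph{Terms linear in second derivatives.} Let $\Lambda(y;\xi)$ be the result of the replacements $\Pi_{ab}\to s\,\xi_a\xi_b$ and $D_eT^a\to\xi_e\,\xi\wedge\alpha^a$. The field equations contain no fourth derivatives. Their third derivatives have the coefficient $\partial_{y'}(\xi)\Lambda(y;\xi)-\partial_y(\xi)\Lambda(y';\xi)$, which we must show to vanish. Put
\begin{equation}
\bb^{ad}=\xi_c\Tt^{acd},\qquad r^{ab}=\bb^{ad}\alpha^b_d,\qquad j^{ab}_m=\bb^{ad}T^b{}_{md}.
\end{equation}
Then $\bb^{ad}\xi_d=0$. The operator $\partial_{y'}(\xi)$ annihilates $\bb^{ad}$ and $r^{ab}$, and it sends $j^{ab}_m$ to $\xi_mr'^{ab}$, where $r'$ is built from $\alpha'$.

For the terms with $F_1$, $\hat F_1$, $M$ and $\hat F_4$, $\Lambda$ is $s$ times a function invariant under $T^a\to T^a+\xi\wedge\alpha'^a$. So $\partial_{y'}(\xi)\Lambda$ is $ss'$ times a function independent of the polarizations, and it is symmetric. For the other two terms,
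\begin{equation}
\Lambda_N=\bb^{cd}\big(N_{abcd}r^{ab}+s\,\partial^mN_{abcd}j^{ab}_m\big),\qquad
\Lambda_Q=j^{cd}_n\big(2\,\partial^nQ_{abcd}r^{ab}+s\,\partial^m\partial^nQ_{abcd}j^{ab}_m\big).
\end{equation}
Omitting the terms in $ss'$, which are symmetric, we find
\begin{align}
\partial_{y'}(\xi)\Lambda_N&=\bb^{cd}\,(s'r^{ab}+sr'^{ab})\,\partial_p(\xi)N_{abcd},\nonumber\\
\partial_{y'}(\xi)\Lambda_Q&=2\,r^{ab}r'^{cd}\,\partial_p(\xi)Q_{abcd}+2\,(s'r^{ab}+sr'^{ab})\,j^{cd}_n\,\partial_p(\xi)\partial^nQ_{abcd}.
\end{align}
Both expressions are symmetric in $y$ and $y'$, since $Q_{abcd}=Q_{cdab}$.

\medskip
\noindent\emph{Terms quadratic in second derivatives.} The terms with $F_2,F_3,F_4$ are sums of expressions $F(\phi,p)Y^{cd}Y'^{ef}\Pi_{ce}\Pi_{df}$. Here $Y^{cd}$ is $\Tt^{acd}$ for a fixed $a$, and $Y'$ is either of the same kind or a constant bivector.

Varying the torsion in $Y$ or $Y'$ produces third derivatives only through a derivative of $\Pi$ antisymmetrized with one of its indices. These vanish by \eqref{ids}. The other derivatives of the variations come from $\delta p_e=D_e\delta\phi-p_a\delta h^a{}_e$ and $\delta\Pi_{ce}=D_c\delta p_e-\delta h^a{}_c\Pi_{ae}$. After an integration by parts and use of \eqref{ids}, the coefficient of $\delta p_e$ is
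\begin{equation}
W^e=\partial^eF\,Y^{cd}Y'^{mf}\Pi_{cm}\Pi_{df}-2\big(\partial^mF\,\Pi_{cm}Y'^{ef}+FD_cY'^{ef}\big)Y^{cd}\Pi_{df}+V^dY'^{ef}\Pi_{df},
\end{equation}
where $V^d$ is of first order. Since $W^e$ is of second order, so is the tetrad equation.

The scalar equation is $\approx-D_eW^e$. By \eqref{ids}, $Y'^{ef}D_e\Pi_{df}\approx0$ and $D_eD_cY'^{ef}\approx0$. The two remaining third-order terms, both proportional to $\partial F$, cancel because $D_e\Pi_{cm}\approx D_m\Pi_{ce}$. Hence $D_eW^e\approx0$.

\subsection{The complete Teleparallel Horndeski Theory}

Take any theory satisfying the conditions of \S.\ref{sec:cond}. We remove its leading component by subtracting one of the Lagrangians above, and then repeat. The difference satisfies the same conditions, so the lemmas apply at every stage. The pairs $(k,i)$ are treated from left to right in the following table.
\begin{center}
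\begin{tabular}{c|cccccccc}
$(k,i)$ & $(4,0)$ & $(3,2)$ & $(3,1)$ & $(3,0)$ & $(2,3)$ & $(2,2)$ & $(2,1)$ & $(2,0)$\\ \hline
removed by & $G_5$ & $F_3,F_4$ & $F_2$ & $G_4$ & $Q$, then $N$ & $\hat F_4$, then $M$ & $F_1,\hat F_1$ & $G_3$
\end{tabular}
\end{center}
No term contributes to a column on its left. This follows from its degree in second derivatives and from the number of torsion factors in its leading part; for $\hat F_4$ it follows because $\Lambda$ is proportional to $s$. It remains to show that each entry can cancel the most general leading component in its column. Below, $\propto$ means equality up to a nonzero numerical factor.

\medskip
\noindent\emph{The cases $i=0$.} The leading part of $\cL_{k+1}$ is $g(\phi,q)\,e_{k-1}(\psi_{\mu\nu})$. Here $e_m$ is the $m$th elementary symmetric function of the eigenvalues $\kappa_c$ of the Hessian, and $g=-G_3,\ 2G_{4,X},\ -G_{5,X}$ for $k=2,3,4$. In an eigenbasis the field equation is $-\sum_{|S|=k}\big(\prod_{c\in S}\kappa_c\big)\sum_{c\in S}\partial_c\partial^cg$. Therefore $\Sigma_0\propto|\omega|^2\,{\rm tr}_\cP(\partial\partial g)$.

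For $k=4$ the general leading component is $c(\phi,q)[\omega]^2$. It is cancelled by solving $4qg''+8g'\propto c$.

For $k=2,3$ the general covariant leading component is $c_1|\omega|^2+c_2|\iota_p\omega|^2$. On planes orthogonal to $p$ we have ${\rm tr}_\cP(\partial\partial g)=2kg'$, so we can choose $g$ to remove $c_1$. Now take $\xi_0=p$ in \eqref{bianchi}, with the $\xi_l$ orthonormal and orthogonal to $p$. The left side vanishes and the right side is $kq\,c_2|\omega|^2$. Hence $c_2=0$ as well.

\medskip
\noindent\emph{The cases $i=1$.} The part of \eqref{noether} that contains only second derivatives of $\psi$ reads
\begin{equation}\label{cons}
\sum_{l=0}^k\partial_p(\xi_l)\,\Sigma_1(\alpha^a=w^a\xi_l;\ \omega_l)=0,
\end{equation}
where $\omega_l$ is the wedge product of $\xi_0,\dots,\xi_k$ with $\xi_l$ omitted. To find the contribution of $\cL_6$, write it as $[T^a\Theta_a]$ with
\begin{equation}
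\Theta_a=F_1\epsilon_{ad}{}^{ef}p_f\,dp_e\wedge h^d+F_2\epsilon_a{}^{efm}p_m\,dp_e\wedge dp_f+\hat F_1p_ap^e\,dp_e\wedge d\phi .
\end{equation}
Each term gives $\cE_a\propto d\Theta_a$. On planes orthogonal to $p$, the derivatives of $F_1$ and $F_2$ drop out of the symbol.

For $k=3$, Lemmas 2 and 3 give $\Sigma_1=c_{ab}[\omega\alpha^a][\omega h^b]$ with $c_{ab}=c_1\eta_{ab}+c_2p_ap_b$. By Cramer's rule, \eqref{cons} becomes $\partial^bc_{ab}=0$. On the plane orthogonal to $p$ we have $\Sigma_1=(c_1+qc_2)[\omega\alpha^a][\omega h_a]$, and the $F_2$ term contributes $\propto F_2[\omega\alpha^a][\omega h_a]$. We can thus arrange that $c_1+qc_2=0$. Then $\partial^bc_{ab}=-3c_1p_a/q$, so that $c_{ab}=0$.

For $k=2$ put $\tw^{cd}=[\omega h^ch^d]$. Then $\Sigma_1=c_{abcd}[\omega\alpha^ah^b]\tw^{cd}$, and the part of $c_{abcd}$ antisymmetric in $bcd$ drops out by the Pl\"ucker relation. A three-index tensor of mixed symmetry contains spin zero once and spin one three times. There are therefore four singlets:
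\begin{equation}
c_{abcd}=c_1\eta_{a[c}\eta_{d]b}+c_2p_b\eta_{a[c}p_{d]}+c_3p_a\eta_{b[c}p_{d]}+c_4p_b\epsilon_{acde}p^e .
\end{equation}
With $\nu^b=[\xi_0\xi_1\xi_2h^b]$, Eq.~\eqref{cons} becomes $\nu^b\nu^d\partial^cc_{abcd}=0$. The function $c_4$ drops out. The coefficients of $p_a\nu^2$, $p_a(p\cdot\nu)^2$ and $\nu_a(p\cdot\nu)$ give
\begin{equation}
c_1'=qc_3'+2c_3,\qquad c_2'+c_3'=0,\qquad 2c_1'+2qc_2'+3c_2-c_3=0 .
\end{equation}
These imply $c_2=-c_3$ and $c_3=(c_1-qc_3)'$. The solution is thus determined by $c_1-qc_3$ and $c_4$.

For $\cP\perp p$ and $\alpha^a=p^ap$ we have $\Sigma_1=(c_1-qc_3)|\iota_p\tw|^2$. The $F_1$ term contributes $\propto F_1\tw_{ad}[\omega\alpha^ah^d]$ on these planes, so it gives $c_1-qc_3\propto F_1$. The $\hat F_1$ term contributes $\propto\hat F_1[\omega\alpha^ap]\,\omega_{ae}p^e$, which is the $c_4$ structure. Together they remove $\Sigma_1$.

\medskip
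\noindent\emph{The case $k=3$, $i=2$.} Here $\Sigma_2=c_{ab}[\omega\alpha^a][\omega\alpha^b]$ with $c_{ab}=c_1\eta_{ab}+c_2p_ap_b$. Put $f_{ab}=F_3\eta_{ab}+F_4p_ap_b$. The part of the scalar equation of $\cL_7$ that is cubic in second derivatives and quadratic in $DT$ is $2f_{ab}D_e\Tt^{acd}D_c\Tt^{bef}\Pi_{df}$. It gives $\Sigma_2\propto f_{ab}[\omega\alpha^a][\omega\alpha^b]$, as required.

\medskip
\noindent\emph{The cases $k=2$, $i=3,2$.} For a Lagrangian linear in second derivatives, the quadratic part of the field equations gives
\begin{equation}\label{riem}
\Sigma=2\,\partial_1\partial_2\Lambda_{12}-\partial_1^2\Lambda_{22}-\partial_2^2\Lambda_{11}.
\end{equation}
Here $\partial_l=\partial_y(\xi_l)$, and $\Lambda_{lm}$ is the symmetric bilinear form of $\Lambda(y;\cdot)$ evaluated on $\xi_l,\xi_m$. The leading component arises when the derivatives act on $T$.

Put $T^a=\zeta\wedge\alpha^a$, $\zeta=t_1\xi_1+t_2\xi_2$, $\xi=x_1\xi_1+x_2\xi_2$ and $\Delta=x_1t_2-x_2t_1$. Then $\partial_l$ acts as $\partial/\partial t_l$, and
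\[
\bb^{ad}=\Delta[\omega\alpha^ah^d],\qquad r^{ab}=\Delta[\omega\alpha^a\alpha^b],\qquad j^{ab}_m=\zeta_mr^{ab}.
\]
The operation \eqref{riem} sends $\Delta^2$ to $-6$ and $\zeta_m\Delta^2$ to $-12\zeta_m$. The three terms therefore give
\begin{align}
Q:&\quad C(\zeta)=-24\,\zeta_m\partial^mQ_{abcd}[\omega\alpha^a\alpha^b][\omega\alpha^c\alpha^d],\label{sQ}\\
N:&\quad \Sigma_3=-6\,N_{abcd}[\omega\alpha^a\alpha^b][\omega\alpha^ch^d],\label{sN}\\
M:&\quad \Sigma_2=-6\,M_{abdf}[\omega\alpha^ah^d][\omega\alpha^bh^f].\label{sM}
\end{align}

For the $\hat F_4$ term, the identity $\partial_\alpha(\xi)\Lambda(y;\xi)=0$ reduces the leading part of \eqref{riem} to $-3\,\partial_2^2\Lambda_{11}$. Put $f_{abc}=\hat F_4\epsilon_{abcm}p^m$ and take $\xi_1=h^0$, $\xi_2=h^1$. Then $\Lambda_{11}=-s f_{abc}\det(\bb^a,\bb^b,\bb^c)$, where the $\bb^a$ are spatial vectors. This gives
\begin{equation}\label{sF}
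\Sigma_2=18\,f_{abc}[\omega\alpha^a\alpha^b][\omega T^c],
\end{equation}
and the result extends to all $\omega$ by $SL(4)$ covariance.

These four expressions are general enough, as we now check in order.
\begin{itemize}
\item A Riemann tensor has two singlets, so $Q_{abcd}$ is the general covariant one. Hence \eqref{sQ} removes $C$, and by Lemma 3(c) what remains of $\Sigma_3$ is independent of $T$.
\item By Lemma 2 this remainder has the form \eqref{sN}, where the part antisymmetric in $abc$ drops out. As before there are four singlets, and they are those of $N_{abcd}$.
\item A three-form has one singlet, so \eqref{sF} removes the $T$ dependence allowed by Lemma 3(b).
\item By Lemma 2 and the Pl\"ucker relation, what remains of $\Sigma_2$ is a quadratic form in the matrix $[\omega\alpha^ah^d]$. A $4\times4$ matrix contains two scalars, two vectors, one axial vector and one spin-two part. It has eight even and two odd quadratic singlets, which are those of $M_{abdf}$.
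\end{itemize}

\medskip
\noindent\emph{The case $k=1$.} A first-order Lagrangian $\ell(\phi,p,T)$ has symbol $-\mathsf H\ell$, where $\mathsf H\ell=\partial_y(\xi)^2\ell$. We show that every symbol with $k=1$ arises from a Lorentz invariant $\ell$.

First, the kernel of $\mathsf H$ consists of polynomials of degree at most two in $(p,T)$. Indeed, if $\mathsf H\ell=0$, then $\partial_{y_1}(\xi_1)\partial_{y_2}(\xi_2)\partial_{y_3}(\xi_3)\ell$ is alternating in the $\xi$'s, and hence in the $y$'s. So at most one $y$ can be a scalar polarization, and the expression depends on the $\alpha$'s only modulo the span of the $\xi$'s. Lemma 2 with $\lambda=(1,1,1)$ allows at most one $\alpha$, so the third derivatives vanish.

Second, suppose that $\cE$ is a homogeneous polynomial with $n$ fields and $n+1$ derivatives, whose Lagrangian has degree $j$ in the $A^a$. If $j=0$, Eq.~\eqref{bianchi} says that the $p$ derivative of the symbol is totally symmetric, so the symbol is a Hessian. If $j\ge1$, a Lagrangian is $j^{-1}A^a\wedge\cE_a$.

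We now use the covariant Poincar\'e lemma~\cite{BBH}. It states that a closed, gauge invariant, polynomial local form of degree less than four, without explicit $x$ dependence, is $d$ of a gauge invariant form plus a polynomial in the $dA^a$ and $dx^\mu$. The last term has as many derivatives as fields, so it cannot occur here. By \eqref{noether}, $\cE_a=dU_a$, where $U_a$ is gauge invariant and has $n$ fields and $n$ derivatives.

The form $\partial U_a/\partial\psi$ is closed and has one more derivative than fields, so it equals $dU'_a$ by the same lemma. Subtracting from $U_a$ the exterior derivative of a $\psi$ antiderivative of $U'_a$ removes the undifferentiated $\psi$. Each field in $U_a$ then carries exactly one derivative. The Lagrangian is equivalent to $j^{-1}dA^a\wedge U_a$, which is a function of $(p,T)$.

Third, let $\Sigma$ be smooth. The Helmholtz conditions for $\cE$ and Eq.~\eqref{noether} are homogeneous equations with constant coefficients in $(p,T)$. So the previous argument applies to each Taylor component of $\Sigma$ about each point. The linear and quadratic components determine unique cubic and quartic forms $t_3$ and $t_4$ that $\mathsf H$ maps to them, and these depend smoothly on the point.

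By uniqueness, the derivative of $t_3$ is given by $t_4$, and so it is totally symmetric. As the domain is simply connected, $t_3$ is the cubic Taylor term of a smooth function $\ell$. Then $\Sigma-\mathsf H\ell$ is independent of $(p,T)$, and it is absorbed by adding a quadratic form to $\ell$. The Lorentz variations of $\ell$ lie in the finite-dimensional kernel of $\mathsf H$, so Whitehead's lemma makes $\ell$ invariant.

\medskip
\noindent\emph{The case $k=0$.} Now the equations are of first order. Equations~\eqref{H12} and \eqref{H3} give $\mathsf HE_I=0$, so the $E_I$ are polynomials of degree at most two in $(p,T)$. Under a constant rescaling of the tetrad, the part of degree $d$ scales like the equations of a Lagrangian of weight $4-d\neq0$. It is therefore variational by itself, with the invariant first-order Lagrangian $h^a\wedge E_a/(4-d)$.

\medskip
This ends the elimination, and we have proved the following result.

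\medskip
\noindent\textbf{Theorem.} \emph{The field equations of a theory satisfying conditions 1--3 are exactly those of a Lagrangian density $h\cL$ with}
\begin{equation}\label{full}
\cL=G_{\rm Tele}(\phi,p_a,T^a{}_{bc})+\sum_{n=3}^5\cL_n+\sum_{n=6}^9\cL_n ,
\end{equation}
\emph{where $G_{\rm Tele}$ is an arbitrary Lorentz invariant function, which includes $G_2$, and $\cL_6,\dots,\cL_9$ are given by Eqs.~\eqref{L6}--\eqref{L9}. Conversely, every such Lagrangian satisfies the conditions.}

\medskip
If the equations preserve parity, averaging over a spatial reflection sets all $\hat F_n$ to zero and makes $G_{\rm Tele}$ even.

None of the new functions is redundant. The coefficient tensors in \eqref{sQ}--\eqref{sF}, taken modulo the parts that drop out, are determined by the symbols. The elimination is therefore unique apart from integration constants. Given the field equations, $G_5$ is fixed up to a combination of $1$, $X$ and $\ln|X|$ with coefficients depending on $\phi$. Once $G_5$ is chosen, $G_4$ is fixed up to such a combination of $1$ and $X$. Once both are chosen, $G_3$ and $F_{16}$ are fixed up to functions of $\phi$, and the other 21 new functions are fixed completely.

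A simple example outside the BDLS theory is
\begin{equation}\label{example}
F_5(\phi,X)\,\Tt^{acd}\,\Tt_a{}^{e}{}_{d}\,\Pi_{ce},
\end{equation}
which is parity even and quadratic in torsion. In the BDLS theory the antisymmetric tetrad equation comes only from the first-order function, so it is linear in second derivatives. For \eqref{example} with $F_5\ne0$, the symbol \eqref{sM} does not vanish on antisymmetric $\alpha_{ab}$, so that equation is quadratic in second derivatives. Hence no BDLS Lagrangian has the same field equations.

\section{Cosmology in the complete theory}\label{sec:C}

Consider any fields of the form $h^a=h^a{}_\mu(t)dx^\mu$ and $\phi=\phi(t)$. Then $p\wedge T^a=0$, that is, $\Tt^{acd}p_c=0$. Moreover $D_c$, acting on any component, is proportional to $p_c$. Every term of $\cL_6,\dots,\cL_9$ contracts the index of a derivative with the second index of a $\Tt$, so all of them vanish.

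The Euler--Lagrange expressions of such fields depend only on $t$, and so they are determined by variations that depend only on $t$. The new terms therefore contribute nothing to the flat Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) equations. In particular, the background equations derived in Ref.~\cite{BDLS} remain the most general ones.

The perturbations do change. Take $h^0=dt$ and $h^i=a\,(e^{\gamma/2})_{ij}dx^j$, with $\gamma_{ij}$ transverse and traceless. For Horndeski theory the quadratic action is~\cite{KYY}
\begin{equation}
S^{(2)}=\frac18\int dt\,d^3x\,a^3\Big[\mathcal G_T\,\dot\gamma_{ij}^2-\frac{\mathcal F_T}{a^2}(\partial_k\gamma_{ij})^2\Big],
\end{equation}
where $\mathcal G_T=2\big[G_4-2XG_{4,X}-X(H\dot\phi\,G_{5,X}-G_{5,\phi})\big]$, $H=\dot a/a$, and
\begin{equation}\label{mismatch}
\mathcal F_T-\mathcal G_T=2X\big[2G_{4,X}-2G_{5,\phi}+(H\dot\phi-\ddot\phi)G_{5,X}\big].
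\end{equation}
A first-order Lagrangian cannot contribute $\ddot\phi$ to $\mathcal F_T$ or $\mathcal G_T$. This is why the BDLS theory needs $G_{5,X}=0$ in order to be luminal on all backgrounds~\cite{Reviving}. The term \eqref{example} removes this obstruction.

\medskip
\noindent\textbf{Corollary.} \emph{Let $I_2=T^a{}_{ab}p^b$. For arbitrary $G_2,\dots,G_5$, add to the Horndeski Lagrangian}
\begin{equation}\label{lum}
\cL_{\rm lum}=\Tt^{acd}\,\Tt_a{}^{e}{}_{d}\Big[\big(G_{4,X}-G_{5,\phi}+\tfrac16I_2G_{5,X}\big)p_cp_e-XG_{5,X}\Pi_{ce}\Big].
\end{equation}
\emph{The resulting theory preserves parity and has second-order equations. It has the same flat FLRW equations and the same $\mathcal G_T$ as the Horndeski theory, and $\mathcal F_T=\mathcal G_T$ on every flat FLRW background.}

\smallskip
\noindent\emph{Proof.} The first term belongs to $G_{\rm Tele}$ and the second is of the form \eqref{example}. Both vanish for all fields that depend only on $t$, so the background equations are unchanged.

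For the perturbed tetrad, the only nonzero components of $p_c$ and $\Pi_{ce}$ are $p_0=\dot\phi$ and $\Pi_{00}=\ddot\phi$. Also $T^0=0$, and to first order $\Tt^{i0l}=(2a)^{-1}\epsilon_{ljk}\partial_j\gamma_{ik}$. On the background $I_2=3H\dot\phi$. Up to a spatial divergence, the quadratic part of \eqref{lum} is then
\begin{equation}
X\big[2G_{4,X}-2G_{5,\phi}+(H\dot\phi-\ddot\phi)G_{5,X}\big]\frac{(\partial_k\gamma_{ij})^2}{4a^2}.
\end{equation}
This leaves $\mathcal G_T$ unchanged and lowers $\mathcal F_T$ by exactly the amount \eqref{mismatch}. $\square$

\medskip
The background equations were not used, so the result holds for any matter content. It covers the quintic Galileon and the coupling of $\phi$ to the Gauss--Bonnet invariant, for which $G_5$ is proportional to $\ln X$~\cite{KYY}. Both were excluded from the luminal BDLS theory.

\section{Conclusions}

We have determined all second-order theories of a tetrad and one scalar field in four dimensions, in the region where the scalar gradient is not null. The answer is Eq.~\eqref{full}. The infinite freedom in the torsion noted in Ref.~\cite{BDLS} is confined to the first-order function. The terms with second derivatives form a finite list, at most quartic in torsion, with three Horndeski functions and 22 new ones.

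The new terms do not appear in the flat cosmological background equations, but they affect perturbations. One of them makes it possible to keep all of $G_4(\phi,X)$ and $G_5(\phi,X)$ with a tensor speed equal to that of light on every flat FLRW background.

Three limits of these results should be kept in mind. The classification says nothing about which combinations extend smoothly across $X=0$. The tensor speed has been computed only on flat FLRW backgrounds. Finally, second-order equations do not by themselves exclude ghosts or strong coupling among the additional tetrad modes, and we have not examined these questions. They can now be studied for the complete class of theories.

\end{document}
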